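\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\bbL}{{\mathbb L}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\sub}{\subset}
\newcommand{\pa}{\partial}
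\newcommand{\Om}{\Omega}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\bos}{bos}

\title[Super Heisenberg coinvariants via normalizers]{Projective connections on super Heisenberg coinvariants via normalizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Felder, Kazhdan and Polishchuk on derived coinvariants of super Heisenberg modules and on the transitive Lie algebroid that acts on them.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the construction of projective connections on Heisenberg coinvariants given by Felder, Kazhdan and Polishchuk in \cite{FKP}. Its purpose is to show that the construction, and the computation of the resulting twist, come down to linear algebra of the quadratic elements of the Weyl algebra.

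Let $\HH$ be a bundle of super Heisenberg algebras with a flat connection $\nabla$, and let $I\sub\HH$ be an isotropic subbundle. The central result of \cite{FKP} is that a natural transitive Lie algebroid $\cA_I$ acts on the derived coinvariants $C_I(M)$, and that for a Lagrangian $L$ the class of $\cA_L$ is $\frac12c_1(\Ber L)$ plus an explicit quadratic term, which is absent when the Heisenberg extension is split. We collect these assertions in our main theorem, Theorem \ref{main-thm}.

The proof uses the Lie algebroid $\NN$ of operators $\nabla_\xi+q$ that normalize $I$, where $q$ is at most quadratic. The PBW theorem gives $\cA_I=\NN/I\HH$. For a Lagrangian $L$ we can also divide $\NN$ by the span of the \emph{symmetrized} products of $L$ with $\HH$, and this gives a second Picard algebroid $\BB_L$. Taking the trace of a rank one operator, we obtain a canonical decomposition into a Baer sum,
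$$\cA_L\simeq\BB_L+\tfrac12\At(\Ber L).$$
Evaluating $q$ at a point splits $\BB_L$ locally, and its cocycle is then found in one line. This replaces the solution of the commutation equations in coordinates in \cite[Sec.\ 3.1]{FKP}, as well as the transition formulas for Fock modules and the formalism of horizontal cocycles in \cite[Sec.\ 3.8]{FKP}. Derived coinvariants are not needed to identify $\cA_L$.

The introduction of \cite{FKP} quotes three further theorems, and we prove these too. The isotropic reduction theorem and the Berezinian formula for coinvariants both follow from one filtration of the Koszul complex (Theorem \ref{red-thm} and Corollary \ref{Ber-cor}). The filtration is canonical, so there are no local choices to compare by homotopies. The vanishing of higher coinvariants (Theorem \ref{van-thm}) follows from an acyclicity lemma of commutative algebra, and $D$-modules enter only in the assertion about holonomicity. We do not discuss the remaining topics of \cite{FKP}, such as Pfaffians and equivariant structures.

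No result of \cite{FKP} is used in the proofs, but several ideas come from there and from earlier work. Over the isotropic Grassmannian, a presentation of $\cA_I$ as a quotient is given in \cite[Sec.\ 3.2]{FKP}. We also follow \cite{FKP} in the use of the bar resolution, in the doubling argument for virtual Fock modules, and in the choice of strata in Sec.\ \ref{van-sec}. In the even split case, the half-determinant was obtained by a curvature computation by Boer and Looijenga \cite[Thm.\ 3.1]{BL} and by Looijenga \cite[Sec.\ 2]{L}. Normalizers and the half-trace formula are familiar from the quantization of Lagrangian subvarieties \cite[Sec.\ 2, 3]{BGKP}, and so is the comparison of the Picard algebroids given by the ordinary and the symmetrized product (see \cite[Sec.\ 4.3]{LY}). Filtering a module by the order of nilpotence is standard in proofs of Kashiwara's equivalence. The acyclicity lemma is a version of that of Peskine and Szpiro \cite{PS} for flat modules (cf.\ Foxby \cite{F}); we include its proof.

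In Sec.\ \ref{coinv-sec} we fix the notation and compute derived coinvariants. The main theorem is stated in Sec.\ \ref{statement-sec} and proved in Sec.\ \ref{norm-sec}--\ref{class-sec}. Vanishing and holonomicity are treated in Sec.\ \ref{van-sec}.

\bigskip

\noindent
{\it Conventions}. We work over $\C$, and all modules are quasicoherent. Multilinear formulas are written for even sections only. The general case, with its signs, follows by adjoining odd constants (the even rules principle, \cite[Sec.\ 1.7]{DM}).

\section{Derived coinvariants}\label{coinv-sec}

\subsection{Heisenberg algebras and Fock modules}\label{setup-sec}

Let $\VV$ be a symplectic super vector bundle over a superscheme $S$. A \emph{Heisenberg extension} is an extension of bundles
$$0\to\OO\to\HH\xrightarrow{\ \pi\ }\VV\to0$$
with the bracket $[h,h']=(\pi h,\pi h')\in\OO$. We write $U=U(\HH)$ for its enveloping algebra, with $1\in\OO\sub\HH$ identified with the unit. It has the PBW filtration $U_{\le k}$, with $U_{\le1}=\HH$ and $\gr U=\Sym\VV$.

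A subbundle $I\sub\HH$ is \emph{isotropic} (resp., \emph{Lagrangian}) if $\pi$ identifies it with an isotropic (resp., Lagrangian) subbundle of $\VV$. Let $\fc(I)\sub\HH$ be its centralizer. Then $\HH/\fc(I)=I^\vee$, and $\ov\HH_I=\fc(I)/I$ is again a Heisenberg extension. For a $U$-module $M$, the subsheaf $M^I$ of sections killed by $I$ is a $U(\ov\HH_I)$-module. We set
$$M(I)=U/UI,\qquad M^r(I)=U/IU,\qquad C_I(M)=M^r(I)\ot_U^{\bbL}M.$$

Locally $\fc(I)$ has an isotropic complement $I'\simeq I^\vee$. To get one, replace any complement by the graph of the map $\phi$ from it to $I$ such that $[\phi y,y']=-\frac12[y,y']$. With $\HH'=\fc(I)\cap\fc(I')\simeq\ov\HH_I$, the PBW theorem gives
\begin{equation}\label{PBW-eq}
\HH=I\oplus\HH'\oplus I',\qquad U=\Sym I\ot U(\HH')\ot\Sym I'.
\end{equation}
In particular, $U$ is flat over $\Sym I$, so $C_I(M)$ is represented by the Koszul complex $\Kos(I,M)=\bigwedge^\bullet I\ot M$, placed in degrees $\le0$. Also, $M^r(I)=U(\HH')\ot\Sym I'$, and $I$ acts on it from the right by the constant derivations of $\Sym I'$. This action is locally nilpotent, and
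\begin{equation}\label{End-eq}
\End_{U^{op}}(M^r(I))=M^r(I)^I=U(\ov\HH_I),
\end{equation}
where $U(\ov\HH_I)$ acts by left multiplication.

\subsection{Isotropic reduction: statements}

\begin{theorem}\label{red-thm}
Let $I,J\sub\HH$ be isotropic, and let $K$ be a common subbundle of $I$ and $J$, of rank $n|m$, such that the commutator map $J\to(I/K)^\vee$ is surjective. Then $\ov J=(J\cap\fc(I))/K$ is an isotropic subbundle of $\ov\HH_I$. For every $U$-module $M$ on which $I$ acts locally nilpotently, there is a canonical isomorphism
$$C_J(M)\simeq C_{\ov J}(M^I)\ot\Ber(K)[n].$$
It holds in the derived category of modules over any $\OO$-algebra acting on $M$ by $U$-endomorphisms. For $K=0$ it comes from the inclusion $\Kos(\ov J,M^I)\sub\Kos(J,M)$.
\end{theorem}

The case $K=0$ is \cite[Thm.\ 2.4]{FKP}, and the following corollary is \cite[Thm.\ 2.2]{FKP}.

\begin{cor}\label{Ber-cor}
Let $J,J'\sub\HH$ be isotropic, and set $K=J\cap J'$. Assume that $\pi(K)=\pi(J)\cap\pi(J')$ is a subbundle of rank $n|m$ and that $\pi(K)^\perp=\pi(J)^\perp+\pi(J')$. Then in the derived category of $U(\ov\HH_J)$-modules,
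$$C_J(M(J'))\simeq M_{\ov\HH_J}\bigl((J'\cap\fc(J))/K\bigr)\ot\Ber(K)[n].$$
\end{cor}

\begin{proof}
By assumption, $J'$ surjects onto $\pi(K)^\perp/\pi(J)^\perp=(J/K)^\vee$. The left-hand side is the complex of derived $J'$-coinvariants of the right module $M^r(J)$. Apply Theorem \ref{red-thm} for $\HH^{op}$ to this module and to the pair $(J,J')$, and use \eqref{End-eq}.
\end{proof}

\subsection{A filtration of the Koszul complex}

\begin{proof}[Proof of Theorem \ref{red-thm}]
The kernel $J_0=J\cap\fc(I)$ of the surjection $J\to(I/K)^\vee$ is a subbundle. At a point $s$, a vector of $\pi(I)|_s\cap\pi(J)|_s$ is orthogonal to $\pi(J)|_s$, so by surjectivity it lies in $\pi(K)|_s$. Thus $\ov J\to\pi(I)^\perp/\pi(I)$ is injective on fibers, which proves the first assertion.

Let $G_p\sub M$ be the subsheaf killed by $\Sym^{p+1}I$. This is an exhaustive filtration with $G_0=M^I$, and we put $G_p=0$ for $p<0$. The subbundles $I\sub\fc(I)\sub\HH$ send $G_p$ to $G_{p-1}$, $G_p$ and $G_{p+1}$, respectively. So $I$, $\ov\HH_I$ and $I^\vee$ act on $\gr M$ with weights $-1$, $0$ and $1$. Commutators in $\HH$ have weight $0$, hence $I^\vee$ commutes with itself and with $\ov\HH_I$. We claim that the multiplication map
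$$\Sym^p(I^\vee)\ot M^I\to\gr_pM$$
is an isomorphism. Indeed, $\gr_pM$ embeds into $\Hom(\Sym^pI,M^I)$ by the definition of $G_p$, and the composite map is given by the perfect pairing of $\Sym^p(I^\vee)$ with $\Sym^pI$. Thus $\gr M=\Sym(I^\vee)\ot M^I$, where $I$ and $I^\vee$ act on the first factor by derivations and multiplications, and $\ov\HH_I$ acts on the second.

Give the filtration $K\sub J_0\sub J$ the weights $-1,0,1$, and let $F_\bullet$ be the tensor product filtration on $C=\Kos(J,M)$. It is preserved by the differential. Since $\gr J=K\oplus\ov J\oplus(I/K)^\vee$, we have
$$\gr_pC=Q_p\ot\Kos(\ov J,M^I),\qquad Q=\bigoplus\nolimits_pQ_p=\Kos\bigl(K\oplus(I/K)^\vee,\Sym(I^\vee)\bigr).$$
As $\Sym(I^\vee)$ is locally free over $\Sym((I/K)^\vee)$, the projection $Q\to\Kos(K,\Sym(K^\vee))$ is a quasi-isomorphism. The latter complex has cohomology only in degree $-n$, where it is $\Ber(K)$; this is the homological description of the Berezinian \cite[Ch.\ 3, Sec.\ 4]{M}. For a basis $x_1,\ldots,x_n\,|\,y_1,\ldots,y_m$ of $K$, the cohomology is generated by $x_1\wedge\dots\wedge x_n\ot y_1^*\cdots y_m^*$, which has weight $w=m-n$.

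Each $Q_p$ is a bounded above complex of vector bundles. Hence $\gr_pC$ is acyclic for $p\ne w$, and $\gr_wC\simeq\Ber(K)[n]\ot\Kos(\ov J,M^I)$. The filtration $F_\bullet$ is exhaustive and is bounded below in each degree, so the maps
$$C\hookleftarrow F_wC\to\gr_wC$$
are quasi-isomorphisms. They commute with all endomorphisms of $M$. If $K=0$, then $w=0$ and $F_0C=\Kos(\ov J,M^I)$.
\end{proof}

\section{The Lie algebroid acting on coinvariants}

\subsection{Statement of the main theorem}\label{statement-sec}

From now on $S$ is smooth, with tangent sheaf $\TT$. Until Sec.\ \ref{van-sec} we fix a \emph{flat Heisenberg connection} on $\HH$, that is, a flat connection $\nabla$ which respects the bracket and satisfies $\nabla1=0$. It extends to $U$. A connection on a $U$-module is \emph{compatible} if the action map is horizontal.

\begin{definition}[{\cite[Sec.\ 3.3]{FKP}}]\label{alg-def}
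For an isotropic $I\sub\HH$, the Lie algebroid $\cA_I$ consists of the pairs $(\xi,D)$, where $\xi\in\TT$ and $D$ is a $\C$-linear operator on $M^r(I)$, such that
\begin{equation}\label{Leibniz-eq}
D(mu)=D(m)u+m\nabla_\xi u\qquad(u\in U)
\end{equation}
and $[D,\ov\HH_I]\sub\ov\HH_I$. The anchor map sends $(\xi,D)$ to $\xi$.
\end{definition}

A \emph{Picard algebroid} is a Lie algebroid extension of $\TT$ by $\OO$ in which $1$ is central (see \cite[Sec.\ 2]{BB}). An example is the Atiyah algebroid $\At(P)$ of a line bundle $P$. Picard algebroids can be added (Baer sum) and multiplied by constants (push-out). If $s_i$ are local $\OO$-linear splittings of the anchor, the cocycle $s_j-s_i$ defines a class $c\in H^1(S,\Om^1)$. If the $s_i$ are \emph{flat}, i.e., respect the brackets, it defines a class $c\in H^1(S,\Om^{1,cl})$. These classes are linear in the algebroid, and $c_1(P)=c(\At(P))$.

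For $v$ in $\VV$ or in $\HH$, let $v^\flat=[\,\cdot\,,v]\in\HH^\vee$. This identifies $\VV$ with the functionals that kill $1$. For a Lagrangian $L$, an \emph{$L$-retraction} is an even functional $r\in\HH^\vee$ with $r(1)=1$ and $r(L)=0$. Such functionals exist locally, and any two of them differ by $l^\flat$ for a unique $l\in L$.

\begin{theorem}[{\cite[Prop.\ 3.2(i), 3.14, Thm.\ 3.18, 3.35]{FKP}}]\label{main-thm}
(i) For every isotropic $I\sub\HH$ the anchor map gives an exact sequence
$$0\to U_{\le2}(\ov\HH_I)\to\cA_I\to\TT\to0,$$
and $\cA_I$ raises the PBW filtration of $M^r(I)$ by at most $2$. If a $U$-module $M$ has a compatible flat connection, then $\cA_I$ acts on $M^r(I)\ot_UM$ by $D\ot1+1\ot\nabla_\xi$, and $C_I(M)$ lifts to the derived category of $\cA_I$-modules, functorially in $M$.

\noindent
(ii) Assume that $\HH=\OO\oplus\VV$ compatibly with $\nabla$. For a Lagrangian $L\sub\VV$ there is a canonical isomorphism of Picard algebroids
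$$\cA_L\simeq\tfrac12\At(\Ber L).$$
More generally, let $M$ be a virtual Fock module, that is, a right $U$-module locally of the form $M^r(L)$ with $L\sub\VV$ Lagrangian. Then the algebroid $\cA_M$ of operators on $M$ satisfying \eqref{Leibniz-eq} is isomorphic to $\frac12\At(P)$, for a line bundle $P$ canonically attached to $M$.

\noindent
(iii) Let $L\sub\HH$ be any Lagrangian. Choose $L$-retractions $r_i$ over an open covering, write $r_i-r_j=l_{ij}^\flat$, and set $\beta_{ij}=-(r_i+r_j)(\nabla l_{ij})$. Then in $H^1(S,\Om^1)$,
$$c(\cA_L)=\tfrac12c_1(\Ber L)+\tfrac12[\beta_{ij}].$$
If each $r_i$ kills some Lagrangian preserved by $\nabla$, then the forms $\beta_{ij}$ are closed, and the equality holds in $H^1(S,\Om^{1,cl})$.
\end{theorem}

\begin{remark}
Here is the translation of (iii) into the notation of \cite[Sec.\ 3.8]{FKP}. Set $\alpha_i=r_i\circ\nabla|_L$, and define the symmetric map $\delta:L\to L^\vee\ot\Om^1$ by $\delta(l)=[\nabla l,\,\cdot\,]$. Then $\alpha_i-\alpha_j=\delta(l_{ij})$, so $(l_{ij},\alpha_i)$ is a $1$-cocycle of the complex $[L\to L^\vee\ot\Om^1]$, and
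$$\beta_{ij}=-\langle\alpha_i+\alpha_j,l_{ij}\rangle=\langle\delta(l_{ij}),l_{ij}\rangle-2\langle\alpha_i,l_{ij}\rangle$$
is its contracted cup square, written there as $\tau(c^2)$ or $\tau^h((c^h)^2)$. Equivalently, for $\EE=\HH/L$, it represents the push-out of the extension $\Sym^2\EE^\vee\to\OO$ along $\rho\cdot l^\flat\mapsto\rho(\nabla l)$, because $r_j^2-r_i^2=-(r_i+r_j)\cdot l_{ij}^\flat$. For the formula in $H^1(S,\Om^{1,cl})$, it is assumed in \cite{FKP} that $r_i$ is horizontal on $\pi^{-1}(\Lambda_i)$, where $\Lambda_i$ is a Lagrangian complement of $\pi(L)$ preserved by $\nabla$. Our hypothesis then holds with the Lagrangian $\ker(r_i)\cap\pi^{-1}(\Lambda_i)$.
\end{remark}

\subsection{The normalizer of an isotropic subbundle}\label{norm-sec}

Consider the operators $a=\nabla_\xi+q$ on $U$, where $\xi\in\TT$, and $q\in U_{\le2}$ acts by left multiplication. They form a Lie algebroid, since $\nabla$ is flat. It acts on $\HH$ by the derivations
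$$\pa_a(h)=[a,h]=\nabla_\xi h+[q,h].$$
Let $\NN$ be the subalgebroid of those $a$ for which $\pa_a(I)\sub I$.

A section $a$ of $\NN$ preserves $IU$, so it acts on $M^r(I)$, and this action satisfies \eqref{Leibniz-eq}. Since $\pa_a$ preserves $I$, it also preserves $\fc(I)$, which gives the second condition of Definition \ref{alg-def}. Thus we have a morphism of Lie algebroids $\NN\to\cA_I$.

\begin{prop}\label{norm-prop}
The algebroid $\NN$ is transitive, and $\NN/I\HH\simeq\cA_I$. The kernel of the anchor map of $\cA_I$ is $U_{\le2}(\ov\HH_I)$.
\end{prop}

\begin{proof}
We work locally. By \eqref{PBW-eq},
$$U_{\le2}=I\HH\oplus U_{\le2}(\HH')\oplus(\HH'\ot I')\oplus\Sym^2I'.$$
Send $q$ to the map $[q,\,\cdot\,]:I\to\HH/I=\HH'\oplus I'$. The first two summands go to zero. Since $I'\simeq I^\vee$, the third goes isomorphically onto $\Hom(I,\HH')$. The fourth goes isomorphically onto the maps $f:I\to I'$ for which $[f(x),x']$ is symmetric in $x,x'\in I$.

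For $\xi\in\TT$, the map $\nabla_\xi:I\to\HH/I$ is $\OO$-linear, and differentiating $[x,x']=0$ shows that $[\nabla_\xi x,x']$ is symmetric. Hence $\nabla_\xi+q\in\NN$ for some $q$. So $\NN\to\TT$ is surjective, with kernel $I\HH\oplus U_{\le2}(\HH')$.

By \eqref{End-eq}, the kernel of $\cA_I\to\TT$ consists of the $u\in U(\ov\HH_I)$ with $[u,\ov\HH_I]\sub\ov\HH_I$. Commutators with $\ov\HH_I$ act on symbols as the partial derivatives, so this condition means that $u\in U_{\le2}(\ov\HH_I)$. Thus $\NN\to\cA_I$ maps $U_{\le2}(\HH')$ isomorphically onto this kernel. Since it kills $I\HH$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}(i)]
The proposition gives the exact sequence. It also gives the bound on the filtration, because every $D$ is locally induced by some $\nabla_\xi+q$. By \eqref{Leibniz-eq}, the operators $D\ot1+1\ot\nabla_\xi$ are well defined on $M^r(I)\ot_UM$. They form an action since the connection on $M$ is flat. Apply this to each term of the bar resolution $\dots\to U\ot U\ot M\to U\ot M$ of $M$, with the tensor product connections. The resulting complex of $\cA_I$-modules computes $C_I(M)$, as $U$ and $M^r(I)$ are flat over $\OO$.
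\end{proof}

\subsection{The Lagrangian case: two ideals in the normalizer}

Now let $I=L$ be Lagrangian, so that the kernel of $\NN\to\TT$ is $\OO\oplus L\HH$. By the PBW theorem, the symmetrized product $h\circ k=\frac12(hk+kh)$ gives a horizontal isomorphism $\Sym^2\HH\simeq U_{\le2}$. So we can view $q\in U_{\le2}$ as a symmetric bilinear form on $\HH^\vee$:
$$(h\circ k)(\rho,\rho')=\tfrac12\bigl(\rho(h)\rho'(k)+\rho'(h)\rho(k)\bigr).$$
We write $q(\rho)=q(\rho,\rho)$.

For an $L$-retraction $r$, the map $q\mapsto q(r)$ is the identity on $\OO$ and kills $L\circ\HH$. Since $lh-l\circ h\in\OO$, it follows that $\OO\oplus L\HH=\OO\oplus(L\circ\HH)$. Moreover, $L\circ\HH$ is an ideal in $\NN$, because $[a,l\circ h]=\pa_al\circ h+l\circ\pa_ah$. Therefore
$$\BB_L=\NN/(L\circ\HH)$$
is a Picard algebroid.

\begin{prop}\label{Baer-prop}
There is a canonical isomorphism $\cA_L\simeq\BB_L+\frac12\At(\Ber L)$.
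\end{prop}

\begin{proof}
The right-hand side is the quotient of $\BB_L\times_\TT\At(\Ber L)$ by the pairs $(f,-2f)$, $f\in\OO$. The algebroid $\NN$ projects to $\BB_L$. It also acts on $L$ by $a\mapsto\pa_a$, hence on $\Ber L$, where an $\OO$-linear operator acts by its supertrace. So $\NN$ maps to the fiber product, and $1$ goes to $(1,0)$.

For $l\in L$ and $h\in\HH$, the element $lh=l\circ h+\frac12[l,h]$ has the image $\frac12[l,h]$ in $\BB_L$. It acts on $L$ by the rank one operator $l'\mapsto l\,[h,l']$, whose supertrace is $[h,l]=-[l,h]$. Thus $lh$ goes to a pair of the form $(f,-2f)$. We get a morphism of Picard algebroids from $\cA_L=\NN/L\HH$ to the right-hand side, and every such morphism is an isomorphism.
\end{proof}

\subsection{Local connections and the class of the Picard algebroid}\label{class-sec}

An $L$-retraction $r$ defines a splitting $s_r:\TT\to\BB_L$. Namely, $s_r(\xi)$ is the class of any $\nabla_\xi+q\in\NN$ with $q(r)=0$. Since $\nabla_\xi r$ kills $1$, we can write $\nabla_\xi r=\theta_\xi^\flat$ for a $\VV$-valued $1$-form $\theta$.

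\begin{lemma}\label{conn-lem}
(i) If $r'=r-l^\flat$ with $l\in L$, then $s_{r'}-s_r=-\frac12(r+r')(\nabla l)$.

\noindent
(ii) The curvature of $s_r$ is $[s_r\xi,s_r\eta]-s_r[\xi,\eta]=-(\theta_\xi,\theta_\eta)$.
\end{lemma}

\begin{proof}
The identity $[h\circ k,v]=h\,[k,v]+[h,v]\,k$ shows that
\begin{equation}\label{polar-eq}
\rho([q,v])=2q(\rho,v^\flat)\qquad(q\in U_{\le2},\ v\in\HH,\ \rho\in\HH^\vee).
\end{equation}

\noindent
(i) Let $\nabla_\xi+q\in\NN$. Then $[q,l]\equiv-\nabla_\xi l$ modulo $L$, so
\begin{align*}
s_{r'}(\xi)-s_r(\xi)&=q(r)-q(r')=q(r+r',l^\flat)\\
&=\tfrac12(r+r')([q,l])=-\tfrac12(r+r')(\nabla_\xi l).
\end{align*}

\noindent
(ii) Take sections $\nabla_\xi+q$ and $\nabla_\eta+p$ of $\NN$ with $q(r)=p(r)=0$. The curvature is $(\nabla_\xi p-\nabla_\eta q+[q,p])(r)$. Define $v_q\in\VV$ by $v_q^\flat=r\circ\ad q$, and likewise $v_p$, so that \eqref{polar-eq} reads $2p(r,v^\flat)=(v,v_p)$. Differentiating $p(r)=0$ gives $(\nabla_\xi p)(r)=-(\theta_\xi,v_p)$, and similarly $(\nabla_\eta q)(r)=-(\theta_\eta,v_q)$. Since $\ad q$ is a derivation of the product $\circ$, we have $[q,p](r)=2p(r,v_q^\flat)=(v_q,v_p)$. So the curvature equals
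$$-(\theta_\xi,v_p)+(\theta_\eta,v_q)+(v_q,v_p)=(\theta_\xi-v_q,\theta_\eta-v_p)-(\theta_\xi,\theta_\eta).$$
For $l\in L$ we have $(\theta_\xi-v_q)^\flat(l)=-r(\nabla_\xi l+[q,l])=0$. Hence $\theta_\xi-v_q$ lies in the Lagrangian $\pi(L)$. So does $\theta_\eta-v_p$, and the first term on the right vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}(iii)]
By Lemma \ref{conn-lem}(i), $s_{r_j}-s_{r_i}=\frac12\beta_{ij}$. If $r_i$ kills a Lagrangian $L_i'$ preserved by $\nabla$, then so does $\nabla r_i$. The corresponding form $\theta$ then takes values in $\pi(L_i')$, and $s_{r_i}$ is flat by Lemma \ref{conn-lem}(ii). The difference of two flat splittings is closed. Both formulas now follow from Proposition \ref{Baer-prop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}(ii)]
The projection $r:\OO\oplus\VV\to\OO$ is a global $L$-retraction with $\theta=0$. So $s_r$ trivializes $\BB_L$, and Proposition \ref{Baer-prop} gives the first assertion.

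For a virtual Fock module we use the doubling argument of \cite[Sec.\ 3.5]{FKP}. The algebroid $\cA_M$ is locally isomorphic to some $\cA_L$, so it is a Picard algebroid. Multiplication by $\sqrt{-1}$ on $\VV$ extends to a horizontal anti-automorphism of $U$. It turns $M$ into a left module $M^t$, and $M^r(L)^t\simeq M(L)$. Let $2n$ be the even rank of $\VV$. By Corollary \ref{Ber-cor} with $J=J'=L$, the sheaf $P=\Tor_n^U(M,M^t)$ is a line bundle. A section $(\xi,D)$ of $\cA_M$ acts on the bar complex $M\ot U^{\ot\bullet}\ot M^t$ by the Leibniz rule, through $D$ on the two outer factors and through $\nabla_\xi$ on the others. This gives a morphism $\cA_M\to\At(P)$ which is multiplication by $2$ on $\OO$, as required.
\end{proof}

\begin{example}
Let $\HH$ be the constant algebra with the even basis $1,e,e^*$, where $[e^*,e]=1$, and let $L$ be the universal Lagrangian. In the two standard charts it is spanned by $e+xe^*+\lambda$ and by $-ye+e^*+\mu$, where $y=-1/x$ and $\mu=\lambda/x$. Take the retractions with $r_0(e^*)=0$ and $r_1(e)=0$. Then $l_{01}=\mu e+\lambda e^*+\lambda\mu$, so $\frac12\beta_{01}=-d(\lambda^2/2x)$. This agrees with the direct calculation in \cite[App.\ A]{FKP}.
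\end{example}

\subsection{Vanishing of higher coinvariants and holonomicity}\label{van-sec}

Here $\HH$ is an arbitrary Heisenberg extension over a smooth superscheme $S$ with the reduced variety $S_{\bos}$. For Lagrangians $L_1,L_2\sub\HH$, let $n(s)$ be the dimension of the even part of $\pi(L_1)|_s\cap\pi(L_2)|_s$.

\begin{theorem}[{\cite[Thm.\ 3.37]{FKP}}]\label{van-thm}
Assume that $\codim\{s\in S_{\bos}\mid n(s)\ge i\}\ge i$ for all $i\ge1$. Then $C_{L_1}(M(L_2))$ has cohomology only in degree $0$. If moreover $S$ is even and $L_2$ is preserved by a flat Heisenberg connection, then this cohomology is a holonomic $\cA_{L_1}$-module.
\end{theorem}

\begin{lemma}\label{acyc-lem}
Let $F$ be a complex of flat modules over a regular ring $R$. Assume that $H_i(F\ot k(\fp))=0$ for every prime $\fp$ and every $i>\dim R_\fp$. Then $H_i(F)=0$ for $i>0$.
\end{lemma}

\begin{proof}
Suppose not, and localize at a prime $\fp$ which is minimal in the support of $\bigoplus_{i>0}H_i(F)$. Let $t_1,\ldots,t_d$ be a regular system of parameters, and set $F^{(k)}=F/(t_1,\ldots,t_k)F$. We claim that the modules $H_i(F^{(k)})$ with $i>k$ are supported at $\fp$ and are not all zero. This holds for $k=0$. By flatness we have exact sequences
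$$H_{i+1}(F^{(k)})\to H_{i+1}(F^{(k+1)})\to H_i(F^{(k)})\xrightarrow{t_{k+1}}H_i(F^{(k)}).$$
They give the induction step, since $t_{k+1}$ is not injective on a nonzero module supported at $\fp$. For $k=d$ the claim contradicts the assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{van-thm}]
Let $C=\Kos(L_1,M(L_2))$. It is a complex of flat $\OO$-modules, and its formation commutes with base change.

\medskip

\noindent
{\bf Step 1}. We show that every irreducible subvariety $Z\sub S_{\bos}$ has a dense open subset on which $C|_Z$ is either acyclic or quasi-isomorphic to a line bundle in degree $-n$, where $n$ is the generic value of $n(s)$ on $Z$.

Restrict to $Z$, and shrink it so that $\pi(L_1)\cap\pi(L_2)$ is a subbundle with the orthogonal $\pi(L_1)+\pi(L_2)$. If the lifts of this intersection to $L_1$ and to $L_2$ agree, then Corollary \ref{Ber-cor} applies. Otherwise, after shrinking $Z$ again, there is an even $x\in L_1$ with $x-1\in L_2$. As $x-1$ is locally nilpotent on $M(L_2)$, the action of $x$ on $C|_Z$ is invertible. It is also null-homotopic, so $C|_Z$ is acyclic.

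\medskip

\noindent
{\bf Step 2}. By assumption, $n\le\codim Z$ in Step 1. So Lemma \ref{acyc-lem} shows that $C|_{S_{\bos}}$ is exact in negative degrees. Let $\fn$ be the ideal of $S_{\bos}$. The finite filtration $\fn^kC$ has the quotients $C|_{S_{\bos}}\ot(\fn^k/\fn^{k+1})$, and $\fn^k/\fn^{k+1}$ is locally free on $S_{\bos}$. Hence $C$ is exact in negative degrees. This proves the first assertion.

\medskip

\noindent
{\bf Step 3}. Under the additional assumptions, $\cA_{L_1}$ has flat splittings Zariski locally. Indeed, take an $L_1$-retraction $r$ and an $L_2$-retraction $r'$, and write $r-r'=v^\flat$, $\nabla r=\theta^\flat$, $\nabla r'=\theta'^\flat$. The $\VV$-valued forms $\theta$ and $\theta'$ are $\nabla$-closed, $\nabla v=\theta-\theta'$, and $\theta'$ takes values in $\pi(L_2)$. So the $1$-form $\gamma=\frac12(v,\theta+\theta')$ satisfies
$$d\gamma(\xi,\eta)=(\theta_\xi,\theta_\eta)-(\theta'_\xi,\theta'_\eta)=(\theta_\xi,\theta_\eta).$$
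By Lemma \ref{conn-lem}(ii), $s_r+\gamma$ is a flat splitting of $\BB_{L_1}$, and we apply Proposition \ref{Baer-prop}.

\medskip

\noindent
{\bf Step 4}. Holonomicity is local, so we may regard $E=H^0(C)$ as an ordinary $D$-module on an affine $S$. We use two standard facts. For a smooth closed subvariety $i:Z\to X$ of a smooth variety, with the open complement $j$, there is an exact triangle $i_+i^!E\to E\to j_+j^*E$, where $i^!=\bbL i^*[-\codim Z]$ \cite[Prop.\ 1.7.1]{HTT}. Direct images preserve holonomic complexes \cite[Thm.\ 3.2.3]{HTT}.

By Step 1 and noetherian induction, there are open sets $\emptyset=X_0\sub\dots\sub X_N=S$ such that each $Z_k=X_k\setminus X_{k-1}$ is smooth and $C|_{Z_k}$ has $\OO$-coherent cohomology. By Step 2, $C$ is a flat resolution of $E$. So $i^!E$ has $\OO$-coherent, hence holonomic, cohomology on each $Z_k$. The triangle now shows, by induction on $k$, that $E|_{X_k}$ is holonomic.
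\end{proof}

\end{document}
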